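\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Spin bottlenecks in magnetic semiconductor multiple quantum wells:\\
exact thresholds and a single-well oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze spin-dependent sequential tunneling through Mn-doped II-VI multiple
quantum wells at the intersubband resonance, for any number of wells and any
spin relaxation time. Let $\delta$ be the exchange shift in units of the
linewidth and $2\theta$ the spin relaxation time in units of the resonant
tunneling time. We show that the extra current branch due to tunneling into a
magnetic well requires $\theta<3\delta^2-1$, so that slow relaxation destroys
it. The magnetic reduction of the peak current per carrier obeys the sharp bound
$2+\theta$. The same spin bottleneck can destabilize the steady state. We find
the exact condition for this instability and prove that it gives self-sustained
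oscillations. They occur in a single paramagnetic well between normal contacts,
whereas earlier studies of this model required four wells.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In a diluted magnetic semiconductor quantum well, a modest magnetic field
polarizes the Mn moments, and $s$-$d$ exchange then splits the conduction
subbands by several meV.\cite{fur88} The two spin species can therefore be
brought into tunneling resonance one at a time, as has been observed in
double-barrier diodes.\cite{slo03} In weakly coupled multiple quantum wells
(MQWs), resonant tunneling also acts together with charge accumulation to produce
electric field domains, multistability, and current oscillations.\cite{reviews}

S\'anchez, MacDonald, and Platero\cite{smp} brought these two subjects together.
They integrated spin-dependent rate equations for stacks of three and nine wells
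and found that one Mn-doped well is enough to modify the domain structure. In
particular, an extra branch appears in the current--voltage curve near the
$E_1\to E_2$ resonance. They identified spin relaxation as the factor that limits
such effects, and concluded that longer relaxation times make them more
prominent. Their evidence was numerical and gave neither a threshold nor a bound.

Later work turned to the dynamics. B\'ejar {\it et al.}\cite{bej03} found
spin-polarized current oscillations at intermediate doping. Bonilla, Escobedo,
Carretero, and Platero\cite{bon07,esc09} showed that a Mn well can launch
traveling charge dipoles, and reported that oscillations need at least four
wells. Shorter oscillators have been proposed on the basis of physics outside
this model: carrier-mediated ferromagnetism,\cite{ert08} coherent coupling to a
quasibound emitter state,\cite{woj12} and, for a layer of quantum dots, an
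external inductor.\cite{rad10}

In this paper we treat the model of Ref.~\onlinecite{smp} analytically at the
$E_1\to E_2$ resonance. We obtain
(i) a closed equation for the steady field in each barrier, together with the
exact threshold for the extra branch, which turns out to \emph{disappear} when
relaxation is slow;
(ii) a sharp bound on how far a magnetic field can lower the peak current;
(iii) the exact criterion for a new oscillatory instability, driven by a spin
bottleneck\cite{mac99} inside one well; and
(iv) a proof that at fixed voltage there are periodic solutions for every number
of wells $N$, including a stable limit cycle for $N=1$.
All numbers quoted below come from substitution into closed formulas.

Section~\ref{sec-model} states the model. Section~\ref{sec-tech} reduces it to
the problem of one well and its exit barrier. The results are derived in
Sec.~\ref{sec-res} and summarized in Sec.~\ref{sec-con}.

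\section{Theoretical Model}
\label{sec-model}

The equations of this section are those of Ref.~\onlinecite{smp}, specialized to
the high-field domain. Wells are labeled $i=1,\dots,N$, and barrier
$i=0,\dots,N$ separates layer $i$ from layer $i+1$. Layers $0$ and $N+1$ are the
contacts, which are nonmagnetic unless stated otherwise.

\subsection{Intersubband tunneling}

In layer $i$ the subband edges are $E_l-s\Delta_i$, with $s=\pm1$ for
$\sigma=\uparrow,\downarrow$ and $\Delta_i=0$ in the absence of Mn. Electrons
tunnel from the ground subband into the empty second subband of the next well,
conserving spin, and then relax to the ground subband. The current density is
\begin{equation}
J^\sigma_{i,i+1}=e\Gamma\,n_i^\sigma L(x_i+s\delta_i),\qquad
L(y)=\frac1{1+y^2},
\label{eq-curr}
\end{equation}
where
\begin{equation}
x_i=\frac{eV_i-(E_2-E_1)}{2\gamma},\qquad
\delta_i=\frac{\Delta_{i+1}-\Delta_i}{2\gamma}.
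\end{equation}
Here $V_i$ is the voltage drop across the barrier, $\gamma$ is the level
broadening, and $\Gamma$ is the tunneling rate at resonance.

We have kept only the resonant Lorentzian and taken $\Gamma$ to be constant across
it. The omitted Lorentzians are negligible when the detunings and Fermi energies
are small compared with $E_2-E_1$. The word ``exact'' below always refers to
Eq.~(\ref{eq-curr}).

From now on time is measured in units of $1/\Gamma$, densities in units of the
doping $N_w$, and currents in units of $e\Gamma N_w$. Thus
$j_i^\sigma=n_i^\sigma L(x_i+s\delta_i)$. The emitter is unpolarized, with
$n_0^\sigma=\kappa/2$. If the emitter barrier differs from the others, its
relative transparency is absorbed in $\kappa$.

\subsection{Spin relaxation}

Let $\tau_{{\rm sf},i}$ be the spin relaxation time in well $i$ and $\nu_0$ the
density of states per spin, and define
\begin{equation}
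\theta_i=\Gamma\tau_{{\rm sf},i}/2,\qquad m_i=2\nu_0\Delta_i/N_w .
\end{equation}
The relaxation laws for partial and for full polarization can be combined in one
continuity equation,
\begin{equation}
\dot n_i^\sigma=j_{i-1}^\sigma-j_i^\sigma
-\frac{s}{2\theta_i}\left[\max(n_i^\uparrow-m_i,0)-n_i^\downarrow\right].
\label{eq-rate}
\end{equation}
It keeps the densities nonnegative. We call the relaxation \emph{linear} when
$n_i^\uparrow\ge m_i$, which is always the case in a nonmagnetic well.

\subsection{Electrostatics}

With $n_i=n_i^\uparrow+n_i^\downarrow$, period $d$, and permittivity $\epsilon$,
the Poisson equation is
\begin{equation}
x_i-x_{i-1}=\lambda(n_i-1),\qquad \lambda=\frac{e^2dN_w}{2\gamma\epsilon}.
\label{eq-poi}
\end{equation}
The values $d=15$~nm, $N_w=2\times10^{11}$~cm$^{-2}$, and $\gamma=1$~meV of
Ref.~\onlinecite{smp} give $\lambda\simeq30$ for $\epsilon=9\epsilon_0$.
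Equations~(\ref{eq-rate}) and (\ref{eq-poi}) imply
\begin{equation}
\dot x_i=\lambda(j-j_i),\qquad j_i=j_i^\uparrow+j_i^\downarrow,
\label{eq-amp}
\end{equation}
where the total current $j(t)$ does not depend on $i$. The circuit fixes either
$j$ (current bias) or $\sum_i x_i$ (voltage bias). Both conditions have the same
set of steady states.

\section{Analytical Considerations}
\label{sec-tech}

At fixed $j$ the equation for $x_0$ is closed, and the equations for well $i$
involve only that well and the layers upstream of it. The same cascade structure
underlies the analysis of the spinless drift model.\cite{wac97} It allows us to
study one well at a time.

\subsection{Steady states and their stability}

Consider a well with linear relaxation. Write $x=x_i$, $\theta=\theta_i$, and
$\delta=|\delta_i|$. Let $a$ be the density of the spin species whose exit
resonance lies at $x=-\delta$, and let $b$ be the other density. The exit rates
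are $w_a=L(x+\delta)$ and $w_b=L(x-\delta)$. If $I_a$ and $I_b$ are the incoming
currents, Eq.~(\ref{eq-rate}) becomes
\begin{equation}
\dot a=I_a-w_aa-\frac{a-b-m}{2\theta},\qquad
\dot b=I_b-w_bb+\frac{a-b-m}{2\theta},
\label{eq-cell}
\end{equation}
where $m=\pm m_i$ is the equilibrium value of $a-b$. We use the abbreviations
\begin{gather}
A=1+\delta^2+x^2,\qquad B=1+\delta^2+\theta,\qquad D=A^2-4\delta^2x^2,\nonumber\\
I=I_a+I_b,\qquad Q=\theta(I_a-I_b)+m .
\end{gather}
Then $1/w_{a}=A+2\delta x$, $1/w_{b}=A-2\delta x$, $w_aw_b=1/D$, and
$w_a+w_b=2A/D$.

In a steady state the sum and difference of Eqs.~(\ref{eq-cell}) give
\begin{equation}
w_aa+w_bb=I,\qquad (1+\theta w_a)\,a-(1+\theta w_b)\,b=Q .
\label{eq-lin}
\end{equation}
Solving these two linear equations, we find that the density needed to carry the
incoming currents at detuning $x$ is
\begin{equation}
a+b={\cal N}(x)\equiv I\,R(x)+\frac{2\delta Qx}{B+x^2},\qquad
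R(x)=\frac{\theta A+D}{\theta+A}=x^2+1-3\delta^2+\frac{4\delta^2B}{B+x^2}.
\label{eq-N}
\end{equation}
The steady fields are the roots of ${\cal N}(x)=1+(x-x_{i-1})/\lambda$. This is
a quartic equation, whatever the distribution of Mn in the other layers.

For the stability analysis we let $x$ be a linear function of $n=a+b$ with slope
$\Lambda>0$, and we allow $I_a$ and $I_b$ to depend on $x$. At fixed current and
fixed upstream state, $\Lambda=\lambda$ and $I_{a,b}$ are constant. For a single
well at fixed voltage, $\Lambda=\lambda/2$. With primes denoting $d/dx$, define
the frozen-spin conductances
\begin{equation}
g_a=aw_a',\qquad g_b=bw_b',\qquad g=g_a+g_b,\qquad g_0=-I' .
\end{equation}
The Jacobian of Eqs.~(\ref{eq-cell}) is $M=M_0+\Lambda\,{\bf f}\,(1,1)$. Here
$M_0$ is the Jacobian at frozen $x$, with $\det M_0=(\theta+A)/\theta D$, and
${\bf f}=(I_a'-g_a,\,I_b'-g_b)^T$. Differentiating the steady-state equations
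gives ${\cal N}'=-(1,1)M_0^{-1}{\bf f}$. Hence
\begin{equation}
\det M=\frac{\theta+A}{\theta D}\,(1-\Lambda{\cal N}'),\qquad
{\rm tr}\,M=-\Lambda(g+g_0)-\frac{2A}{D}-\frac1\theta .
\label{eq-trdet}
\end{equation}
We call a state \emph{rising} if $\det M>0$. A state with $\det M<0$ is a saddle.
At fixed current the Jacobian of the whole MQW is block triangular, so
Eq.~(\ref{eq-trdet}) decides stability well by well.

\subsection{A trapping region}
\label{sec-trap}

At $x=0$ the two spins have equal exit rates, so the outflow does not depend on
the polarization. This gives global control of the dynamics. Let $\delta>0$, let
$I_{a,b}$ be positive analytic functions of $x$, and suppose that on an interval
$x_-\le x\le0$
\begin{enumerate}
\item[(T1)] $I_a\le I_b$, $m\le0$, $n>0$, and $n\ge2|m|$;
\item[(T2)] $n(x_-)\,w_a(x_-)<I(x_-)$ and $I(0)<n(0)/(1+\delta^2)$;
\item[(T3)] ${\cal N}'\le0$.
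\end{enumerate}
\emph{Then the quadrilateral ${\cal T}=\{0\le a\le b,\ x_-\le x\le0\}$ contains
exactly one steady state. If ${\rm tr}\,M>0$ there, every other trajectory
starting in ${\cal T}$ approaches a periodic orbit, and at least one of these
orbits is asymptotically stable.}

To see this, note first that $b\ge n/2\ge|m|$ in ${\cal T}$, so the relaxation is
linear, and that $w_a>w_b$ for $x<0$. On the edge $a=0$ we have $\dot a>0$. On
the edge $a=b$ we have
\[
\dot b-\dot a=I_b-I_a+(w_a-w_b)a-m/\theta>0\qquad(x<0).
\]
By (T2), $\dot n>0$ at $x=x_-$ and $\dot n<0$ at $x=0$. The flow thus maps the
compact convex set ${\cal T}$ into itself, and ${\cal T}$ contains a steady
state. This state is unique because $n(x)$ increases while ${\cal N}(x)$ does
not. For the same reason $\det M>0$.

If ${\rm tr}\,M>0$, the steady state repels. By the Poincar\'e--Bendixson
theorem,\cite{per01} every other trajectory then approaches a periodic orbit.
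These orbits all encircle the steady state and are therefore nested. They are
finite in number. Otherwise they would accumulate on an orbit whose return map,
being analytic, is the identity. The resulting band of closed orbits could have
no inner edge, since the same argument would apply at the edge, and this is
incompatible with a repelling steady state. Finally, the innermost orbit attracts
from inside and the outermost attracts from outside. Counting outward, the first
orbit that attracts from outside attracts from both sides.

\section{Results}
\label{sec-res}

Of special interest is the \emph{entrance barrier}, which leads from a
nonmagnetic well into the first Mn well. Reference~\onlinecite{smp} traces the
extra $E_1\to E_2$ branch to this barrier. The well that feeds it receives an
unpolarized current, so that $I_a=I_b=j/2$, $m=Q=0$, and ${\cal N}=jR$. Note that
the relevant $\theta$ belongs to this \emph{nonmagnetic} well, where spin
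lifetimes can exceed 1~ns.\cite{kik97}

When discussing the entrance barrier we take $\kappa\ge1$ and $j<1$, with the
barriers upstream of it below resonance. Then $x_0=-\sqrt{\kappa/j-1}$, and each
subsequent drop is the unique negative root of
$j(1+x_i^2)=1+(x_i-x_{i-1})/\lambda$. Comparing the two sides at $x_i=x_0$ and at
$x_i=0$ shows by induction that $x_0\le x_i<0$. These upstream states are stable
at fixed $j$, since $L'(x_i)>0$.

\subsection{Static regime}
\label{sec-static}

We begin with an arbitrary Mn distribution. Define
$C=4\delta^2\sqrt B\,I+2i\delta Q=|C|e^{i\psi}$, with $|\psi|<\pi/2$.
\emph{The function ${\cal N}$ is convex if and only if}
\begin{equation}
|C|\cos^4(\psi/4)\le I\,B^{3/2}.
\label{eq-convex}
\end{equation}
\emph{When this holds, a well with linear relaxation has at most one rising state
for a given upstream state, at any doping.}

Indeed, Eq.~(\ref{eq-N}) can be written as
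${\cal N}=I(x^2+1-3\delta^2)+{\rm Re}\,[C/(\sqrt B+ix)]$. Setting
$x=\sqrt B\tan\phi$ we obtain
\[
{\cal N}''=2I-2|C|B^{-3/2}\cos^3\!\phi\,\cos(3\phi-\psi).
\]
The derivative of the trigonometric factor is $-3\cos^2\!\phi\,\sin(4\phi-\psi)$.
At its zeros $\phi=(\psi+k\pi)/4$ the factor equals $(-1)^k\cos^4\phi$, so its
maximum is $\cos^4(\psi/4)$. This proves Eq.~(\ref{eq-convex}). A strictly convex
function crosses a straight line from above at most once, which gives the second
statement.

In a nonmagnetic well $|Q|\le\theta I$, and so
$|C|^2\le(16\delta^4B+4\delta^2B^2)I^2$. Equation~(\ref{eq-convex}) therefore
holds whenever $B\ge(2+2\sqrt5)\delta^2$. Sufficiently slow relaxation thus
excludes a second branch whatever the polarization of the incoming current.

For the entrance barrier $Q=0$, and Eq.~(\ref{eq-convex}) reduces to
$B\ge4\delta^2$. This threshold is sharp. \emph{The entrance barrier has two
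rising branches at large $\lambda$ if}
\begin{equation}
\theta<3\delta^2-1,\qquad\mbox{that is,}\qquad
\Gamma\tau_{\rm sf}<\frac{3\Delta^2}{2\gamma^2}-2 .
\label{eq-split}
\end{equation}
\emph{Otherwise it has at most one, at every doping.}

Only the first statement remains to be shown. We have
$R'=2x[1-4\delta^2B/(B+x^2)^2]$. Under condition~(\ref{eq-split}), $R$ has a
local maximum $R(0)=1+\delta^2$ between two minima at $\pm x_p$, where
$B+x_p^2=2\delta\sqrt B$. For $1/R(0)<j<1/R(x_p)$ the equation $jR=1$ has four
simple roots, two of them with $R'<0$. These roots persist when the term
$(x-x_{i-1})/\lambda$ is restored with $\lambda$ large.

For $\theta\to0$, Eq.~(\ref{eq-split}) is the usual condition
$\delta>1/\sqrt3$ for resolving two Lorentzians. For $\Delta=3$~meV and
$\gamma=1$~meV it requires $\Gamma\tau_{\rm sf}<11.5$. This is compatible with
the extra branch found in Ref.~\onlinecite{smp} at $\tau_{\rm sf}=10$~ps, but it
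shows that a longer relaxation time removes that branch instead of enhancing it.
The reason is that without spin flips each species must carry half of the
current. The off-resonant species piles up, and
$n=(j/2)(1/w_a+1/w_b)=jA$ has a single minimum, midway between the resonances.

What slow relaxation does enhance is the suppression of the current. The current
per carrier is $j/n=1/R(x)$, and its peak value at $\Delta=0$ is 1.
\emph{The magnetic field divides this peak value by}
\begin{equation}
R_{\min}=
\begin{cases}
1+\delta^2, & \theta\ge3\delta^2-1,\\[2pt]
2+\theta-2(\sqrt B-\delta)^2, & \theta<3\delta^2-1,
\end{cases}
\qquad\mbox{\emph{so that}}\qquad
R_{\min}<2+\frac{\Gamma\tau_{\rm sf}}2 .
\label{eq-bound}
\end{equation}
The two lines are $R(0)$ and $R(x_p)$. In the first case
$1+\delta^2\le(4+\theta)/3<2+\theta$, and in the second the inequality is
evident. The bound cannot be improved, because $\sqrt B-\delta\to0$ as
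$\delta\to\infty$.

Equation~(\ref{eq-bound}) states quantitatively how spin relaxation limits the
magnetic control of field domains. At large doping $n\to1$, and for
$j>1/R_{\min}$ the entrance barrier has no steady state near the resonance. Its
field must then move on toward a higher resonance. With instantaneous relaxation
no magnetic field can lower this critical current by more than a factor of two.

\subsection{Current bias}
\label{sec-current}

Suppose first that relaxation is instantaneous, or that $\Delta=0$. Then $j_i$
depends only on $x_i$ and $x_{i-1}$. In a periodic solution at fixed $j$, the
first nonconstant $x_i$ would obey an autonomous scalar equation, which is
impossible. Any oscillation at fixed current must therefore come from the spin
dynamics.

For the entrance barrier, Eq.~(\ref{eq-lin}) gives
$a:b=(1+\theta w_b):(1+\theta w_a)$. We insert this into
$g=-2[a(x+\delta)w_a^2+b(x-\delta)w_b^2]$ and use
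\begin{align*}
(x+\delta)w_a+(x-\delta)w_b&=2x(A-2\delta^2)/D,\\
(x+\delta)w_a^2+(x-\delta)w_b^2&=2x[A^2-4\delta^2(1+\delta^2)]/D^2 .
\end{align*}
The result is
\begin{equation}
g=-\frac{2nxH}{D(\theta A+D)},\qquad
H=\theta(A-2\delta^2)+A^2-4\delta^2(1+\delta^2).
\label{eq-g}
\end{equation}
By Eq.~(\ref{eq-trdet}), a rising state has both eigenvalues in the right half
plane precisely when
\begin{equation}
2\lambda\theta\,n\,xH>(2\theta A+D)(\theta A+D).
\label{eq-inst}
\end{equation}
\emph{Such states exist at all sufficiently large $\lambda$ if}
\begin{equation}
\theta(1-\delta^2)<(1+\delta^2)(3\delta^2-1).
\label{eq-osc}
\end{equation}
\emph{Otherwise every rising state is stable, at every doping.}

To prove this, observe that $H$ increases with $x^2$ and that
Eq.~(\ref{eq-osc}) is the condition $H(0)<0$. If it fails, then $g\ge0$ and
${\rm tr}\,M<0$ for all $x\le0$. For $x>0$ we expand the determinant directly:
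\[
\det M=w_aw_b+\lambda(g_aw_b+g_bw_a)+(w_a+w_b+2\lambda g)/2\theta .
\]
Here $g_a<0$ and $w_b>w_a$, so $g_aw_b+g_bw_a<gw_a$. If ${\rm tr}\,M\ge0$, then
$\lambda g<-(w_a+w_b)$, and hence $\det M<0$. Thus rising states with $x>0$ are
always stable.

Conversely, suppose that $H(0)<0$. It is enough to find a point $x<0$ with $R'<0$
and $H<0$. For $j=1/R(x)$ and large $\lambda$ there is then a rising state near
this point, and it satisfies Eq.~(\ref{eq-inst}). If $\theta\ge3\delta^2-1$, any
small negative $x$ will do. If $\theta<3\delta^2-1$, we use the identity
\[
H=(\theta+A)^2-4\delta^2B-\theta(\theta+A-2\delta^2).
\]
It gives $H(-x_p)=-2\theta\delta(\sqrt B-\delta)<0$, so a point just to the left
of $-x_p$ will do.

We now turn to the nonlinear dynamics. \emph{Let $\theta\ge3\delta^2-1$ and
$j<1/(1+\delta^2)$. Then the entrance barrier has exactly one steady state with
$x\le0$. If that state satisfies Eq.~(\ref{eq-inst}), the well feeding the
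barrier has an asymptotically stable limit cycle.}

We check the conditions of Sec.~\ref{sec-trap}. Condition (T1) is immediate, and
(T3) holds because $R'\le0$ for $x\le0$. Condition (T2) holds at $x=0$ because
$n(0)>1$. It holds at $x_-=-X$, with $X=\delta+\sqrt{\kappa/j}$, because $n<1$
and $w_a<j$ there. (If $n(-X)\le0$, we take instead a point where $0<n<j$.) The
same inequalities exclude steady states with $x<x_-$. By the preceding paragraph,
the hypotheses are met at large $\lambda$ for every $\delta\ge1$ and every
$\theta\ge3\delta^2-1$.

The cycle extends to a periodic solution of the whole MQW, provided that
$|\delta_i|\le\delta$ downstream, as is true for a single Mn well. Indeed, if
$-X\le x_{i-1}\le0$, then at $x_i=0$ we have $n_i\ge1$ and $j_i>j$, while at
$x_i=-X$ we have $n_i\le1$ and $j_i<j$. By Eq.~(\ref{eq-amp}), the period map
sends the compact convex set of downstream states with $n_i^\sigma\ge0$ and
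$-X\le x_i\le0$ into itself. It has a fixed point by Brouwer's theorem. No
assumption about the relaxation time in the Mn well has been used.

As an example take $\lambda=30$, $\kappa=1.5$, and $\delta=3$, which correspond
to the parameters of Ref.~\onlinecite{smp} with $\Delta=6$~meV. Let $\theta=50$,
which means $1/\Gamma=10$~ps if $\tau_{\rm sf}=1$~ns. At $x=-2$ we have $A=14$,
$D=52$, $H=-364$, and $R=11.75$, and Eq.~(\ref{eq-inst}) holds for
$\lambda n\ge15$. Using $x_0\le x_{i-1}<0$, one finds that $11.75\,j-n$ changes
sign between $j=0.079$ and $j=0.092$. There is thus a current below
$1/(1+\delta^2)=0.1$ for which the steady state lies at $x=-2$, and for it
$\lambda n>28$. At this current the structure has a stable oscillation.

The mechanism is of the activator--inhibitor type.\cite{sch01} Between the two
resonances, added charge raises $x$ and closes the fast channel $a$, so that more
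charge accumulates. The population of that channel then builds up, with a delay,
and restores the outflow. No charge wave has to travel through the stack.

\subsection{Voltage bias}
\label{sec-voltage}

Since the mechanism is local, it should not need several wells. Consider one Mn
well between normal contacts, at the bias $x_0+x_1=-u$. The species $a$ is now
spin down, $m=-m_1$, and
\begin{equation}
I_a=\frac\kappa2L(x+u+\delta),\qquad I_b=\frac\kappa2L(x+u-\delta),\qquad
n=1+\frac{2x+u}\lambda .
\label{eq-one}
\end{equation}
Conditions (T1) and (T3) hold if
\begin{equation}
\theta\ge3\delta^2-1,\qquad x_-\ge-\sqrt B,\qquad x_-+u-\delta\ge1,\qquad
n(x_-)\ge2m_1 .
\label{eq-cond}
\end{equation}
For (T3), write ${\cal N}=IR+2\delta|Q|\,|x|/(B+x^2)$. Each of the four factors
$I$, $R$, $|Q|$, and $|x|/(B+x^2)$ is nonnegative and decreases as $x$ goes from
$x_-$ to 0. For $|Q|=\theta(I_b-I_a)+m_1$ this follows from the convexity of $L$
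on $[1,\infty)$. \emph{A single well therefore has a stable limit cycle whenever
Eq.~(\ref{eq-cond}) and (T2) hold and ${\rm tr}\,M>0$ at its steady state.}

For an explicit case take
\begin{equation}
\delta=3,\quad\theta=50,\quad\lambda=120,\quad m_1=\tfrac12,\quad u=28,\quad
x_-=-7,
\label{eq-example}
\end{equation}
which satisfy Eq.~(\ref{eq-cond}). We choose $\kappa$ so that the steady state
lies at $x=-2$. There $n=1.2$, $I_a=\kappa/1684$, and $I_b=\kappa/1060$, and
Eq.~(\ref{eq-N}) reads $64n=152I_a+1352I_b+6$. This gives
\begin{gather*}
\kappa=51.84,\qquad I_a=0.03078,\qquad I_b=0.04891,\qquad a=0.07266,\qquad
b=1.12734,\\
g=-\frac a2+\frac{10\,b}{676}=-0.01965,\qquad
g_0=\frac{58I_a}{842}+\frac{46I_b}{530}=0.00637 .
\end{gather*}
Consequently ${\rm tr}\,M=-60(g+g_0)-7/13-1/50=0.24>0$. The two inequalities (T2)
read $0.066<0.125$ and $0.068<0.123$. The single well thus oscillates. With
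instantaneous relaxation its dynamics would be one dimensional, and it could not.

Equation~(\ref{eq-example}) corresponds to $N_w=2\times10^{11}$~cm$^{-2}$,
$m^*=0.16\,m_e$, $\gamma=0.25$~meV, $\Delta=1.5$~meV, and a thin emitter barrier.
It requires a nanosecond spin lifetime in the Mn well. This lies in the range
explored in Ref.~\onlinecite{smp}, but it is much longer than typical measured
values. The difficulty is avoided by moving the Mn to the collector and leaving
the well nonmagnetic. Then $I_a=I_b=(\kappa/2)L(x+u)$ and $m=0$, and
Sec.~\ref{sec-trap} again applies. For $\delta=3$, $\theta=50$, $\lambda=60$,
$u=12$, and $\kappa=9.74$, the steady state lies at $x=-2$ and has
${\rm tr}\,M=0.13$. With $x_-=-6$, the inequalities (T2) read $0.10<0.26$ and
$0.067<0.12$.

Neither a large $\kappa$ nor the choice $N=1$ is essential. Consider the geometry
of Ref.~\onlinecite{bon07}, with normal contacts and Mn in the first well only.
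\emph{Fix any $N\ge1$, $\kappa>0$, and $m_1<1/2$. For all sufficiently large
$\delta$, and then for all sufficiently large $\theta_1$ and $\lambda$, there is
a dc voltage at which the model has a periodic solution with nonconstant total
current. For $N=1$ there is such a solution that is asymptotically stable.}

We start from the limit $\theta_1=\lambda=\infty$. The first well is then steady
when
\[
{\cal N}=I_a/w_a+I_b/w_b=1,\qquad I_{a}=\tfrac\kappa2L(x_0-\delta),\qquad
I_{b}=\tfrac\kappa2L(x_0+\delta).
\]
For $x_0<-\delta$ and $x\le0$ we have $\partial_{x_0}{\cal N}>0$ and
\begin{equation}
\partial_x{\cal N}=2xI+2\delta(I_a-I_b)<0 .
\label{eq-dN}
\end{equation}
Let $x_*=1-\delta$ and $-\delta\le x\le x_*$. For large $\delta$, ${\cal N}$
increases from 0 to a value above 1 as $x_0$ goes from $-\infty$ to $-\delta$, so
there is a unique solution $x_0(x)$. Each barrier $i\ge2$ takes the negative root
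of $L(x_i)=I$, and has conductance $g_i=L'(x_i)>0$. The emitter has conductance
$g_0=\partial_{x_0}I>0$. By the implicit function theorem this family of steady
states persists, analytic in $x$, for large finite $\theta_1$ and $\lambda$. Its
relaxation is linear because $b>1/2>m_1$.

At $x=x_*$ and for $\delta\to\infty$ we have $x_0\sim-(c+1)\delta$, where
$c=\sqrt{2\kappa}$. Both $I_a$ and $I_b$ are then of exact order $\delta^{-2}$.
Moreover $g_a=-I_a$, whereas $g_b$ and $g_0$ are $O(\delta^{-3})$. Therefore
\begin{equation}
g+g_0<0\qquad\mbox{at }x=x_*\mbox{ for large }\delta .
\label{eq-neg}
\end{equation}

For $N=1$ we take $u=-x_*-x_0(x_*)\sim(c+2)\delta$ and $x_-=\delta+1-u$. Then
$I(x_-)\ge\kappa/4$ while $w_a(x_-)\to0$, and
\[
\delta^2I(0)\to\frac{c^2}4\left[\frac1{(c+1)^2}+\frac1{(c+3)^2}\right]<\frac12 .
\]
Thus (T2) holds for large $\delta$. For large $\theta_1$ and $\lambda$,
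Eq.~(\ref{eq-cond}) holds as well, and Eq.~(\ref{eq-neg}) gives
${\rm tr}\,M>0$. This proves the existence of the stable cycle.

For $N\ge2$ the spins in wells $2,\dots,N$ do not affect the charge. They obey
damped linear equations and respond periodically to periodic driving, so we may
omit them. Let $\xi_i$ be the perturbations of the $x_i$, with $\sum_i\xi_i=0$,
and let $\mu$ be the perturbation of $a-b$. To leading order in $1/\lambda$ and
$1/\theta_1$, the current perturbations are $\hat\jmath_i=g_i\xi_i$ for $i\ne1$
and $\hat\jmath_1=g\xi_1+\frac12(w_a-w_b)\mu$, and
\begin{equation}
\dot\xi_i=\lambda\Big(\frac1{N+1}\sum_k\hat\jmath_k-\hat\jmath_i\Big),\qquad
\dot\mu=q\,\hat\jmath_0-(g_a-g_b)\xi_1-\tfrac12(w_a+w_b)\mu .
\end{equation}
Here $q=\partial_{x_0}(I_a-I_b)/g_0$ satisfies $|q|<1$.

Define the load conductance by $1/g_L=\sum_{i\ne1}1/g_i$, so that $0<g_L<g_0$.
Where $g+g_L\ne0$, $N$ eigenvalues are asymptotic to $-\lambda$ times the
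eigenvalues of the quadratic form $g\xi_1^2+\sum_{i\ne1}g_i\xi_i^2$ on the
hyperplane $\sum_i\xi_i=0$. The minimum of this form at fixed $\xi_1$ is
$(g+g_L)\xi_1^2$. Hence it is positive definite if $g+g_L>0$, and it has exactly
one negative direction if $g+g_L<0$. The remaining eigenvalue is found by setting
all the $\hat\jmath_i$ equal. It tends to
\begin{equation}
-\frac K{g+g_L},\qquad
K=g_aw_b+g_bw_a+\frac{g_L}2\left[w_a+w_b-q(w_a-w_b)\right].
\end{equation}
Since $g_aw_b+g_bw_a=-w_aw_b\,\partial_x{\cal N}$, Eq.~(\ref{eq-dN}) shows that
$K>0$.

The determinant of the quadratic form is
$(1+g/g_L)\prod_{i\ne1}g_i/(N+1)$. The full Jacobian determinant, divided by
$\lambda^N$, therefore tends to $\pm K\prod_{i\ne1}g_i/[(N+1)g_L]$. By continuity
this also holds where $g+g_L=0$, and the convergence is uniform in $x$. So no
eigenvalue vanishes anywhere on the family. At $x=-\delta$ we have $g=g_b>0$, and
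all eigenvalues lie in the left half plane. At $x=x_*$, Eq.~(\ref{eq-neg}) gives
$g+g_L<0$, and exactly two lie in the right half plane. Purely imaginary
eigenvalues occur at only finitely many $x$, because the product of all pairwise
sums of eigenvalues is analytic in $x$ and is nonzero at $x=-\delta$.

We can now apply the Hopf theorem in its topological form.\cite{hopf} It concerns
a smooth one-parameter branch of steady states with invertible Jacobian, on which
purely imaginary eigenvalues occur at finitely many interior points. If the
number of eigenvalues in the right half plane differs between the two ends, then
nonconstant periodic solutions bifurcate from the branch. This gives the required
solutions for $N\ge2$.

It remains to check that the total current is not constant on these orbits. If it
were, $x_0$ would obey a scalar autonomous equation and would be constant too.
For $i\ge2$, the extrema of $x_i$ would satisfy
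$j(1+x_i^2)=1+(x_i-x_{i-1})/\lambda$, so the range of $x_i$ would be
$O(1/\lambda)$ times that of $x_{i-1}$. A constant $\sum_ix_i$ would then force
$x_1$, and with it every $x_i$, to be constant. Finally, $a+b$ and $w_aa+w_bb$
would be constant with $w_a\ne w_b$, and the orbit would be a steady state. This
completes the proof.

\section{Conclusion}
\label{sec-con}

We have replaced numerical examples of spin-controlled transport at the
intersubband resonance of a magnetic MQW by results valid for any number of
wells. Spin relaxation plays three distinct roles. It limits the magnetic
reduction of the peak current per carrier to the factor
$2+\Gamma\tau_{\rm sf}/2$. It is needed for the extra current branch, which
exists only if $\Gamma\tau_{\rm sf}<3\Delta^2/2\gamma^2-2$. And its finite rate
permits an oscillatory instability, with the threshold~(\ref{eq-osc}). That
instability gives stable oscillations at fixed current, and at fixed voltage in a
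single well. The four-well minimum of Refs.~\onlinecite{bon07} and
\onlinecite{esc09} therefore belongs to the dipole mechanism and the parameters
studied there, and is not a limit of the model.

Our analysis does not cover the low-field domain or the monopole that bounds it,
where Pauli blocking couples each well to its downstream neighbor. We have also
not determined the stability of the voltage-biased orbits for $N\ge2$.

The static predictions could be tested in samples that differ only in barrier
thickness, which changes $\Gamma$ exponentially. As the barriers are made
thinner, the spin-split peaks should merge at the threshold~(\ref{eq-split}), and
the suppression of the peak current should saturate at $1+\Delta^2/4\gamma^2$.
Locating the merger would also give an electrical measurement of the spin
lifetime in the nonmagnetic well.

\end{document}
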